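\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\newcommand{\p}{\partial}
\newcommand{\bu}{{\bf u}}
\newcommand{\bv}{{\bf v}}
\newcommand{\bw}{{\bf w}}

\begin{document}
\title{Flat Coordinates and Linear Reciprocal Transformations of Bihamiltonian Systems of Hydrodynamic Type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Xue and Zhang that linear reciprocal
transformations preserve the bihamiltonian property of systems of hydrodynamic
type. One commutator identity yields both the new Hamiltonians and the flat
coordinates of the new pencil. No Christoffel symbols or curvatures are
computed, and semisimplicity is not assumed.
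\end{abstract}

\section{Introduction}

Consider a system of hydrodynamic type
\begin{equation}\label{sys}
\bu_t=V(\bu)\,\bu_x,\qquad \bu=(u^1,\dots,u^n)^T.
\end{equation}
A reciprocal transformation replaces $x,t$ by the potentials of two
conservation laws of the system. We are concerned with the linear ones,
\begin{equation}\label{rec}
y=ax+bt,\qquad s=px+qt,\qquad \Delta:=aq-bp\ne0,
\end{equation}
where $a,b,p,q$ are constants. They include the exchange of space and time.

The system \eqref{sys} is Hamiltonian if $V\bu_x=J\nabla h(\bu)$ for a
Hamiltonian operator of the form
\begin{equation}\label{op}
J^{ij}=\gamma^{ij}(\bu)\,\p_x+\beta^{ij}_k(\bu)\,u^k_x .
\end{equation}
Repeated indices are summed. A change of variables $\bw=\bw(\bu)$ with Jacobian
matrix $P=(\p w^i/\p u^j)$ takes $J$ to the composition $PJP^T$. By the theorem
of Dubrovin and Novikov \cite{DN}, the following conditions are equivalent when
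$\det\gamma\neq0$:
\begin{itemize}
\item[(a)] $J$ is Hamiltonian, i.e., it defines a Poisson bracket;
\item[(b)] $\gamma$ is a flat contravariant metric and
$\beta^{ij}_k=-\gamma^{il}\Gamma^j_{lk}$, where $\Gamma$ is its Levi-Civita
connection;
\item[(c)] near each point there are coordinates $\bw$, called \emph{flat
coordinates}, such that $PJP^T=C\p_x$ with $C$ constant and symmetric.
\end{itemize}
This is the only result about Hamiltonian operators that our proof quotes.

Tsarev \cite{Ts} and Pavlov \cite{Pa} showed that a Hamiltonian structure of
this type survives the transformation \eqref{rec}. For nonlinear reciprocal
transformations it becomes nonlocal in general \cite{FP}. Xue and Zhang
\cite{XZ} proved that \eqref{rec} also preserves bihamiltonian structures. They
compute the connection and the curvature of the new metric, verify Dubrovin's
criterion for flat pencils \cite[Appendix D]{Du}, and then construct the
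Hamiltonians by a further calculation. Other treatments work in diagonal
coordinates. Abenda and Grava \cite{AG} obtain the compatibility of the
transformed diagonal structures from a result of Mokhov. Liu, Wang and Zhang
\cite{LWZ} prove the semisimple case again, using rotation coefficients, on the
way to extending it to dispersive systems.

In this paper we prove the full theorem of \cite{XZ} by writing down flat
coordinates for the new pencil. The tool is the relation between conserved
densities and commuting Hamiltonian flows, which is classical for a single
Hamiltonian structure (see \cite{Ts}); a form of it is used in \cite{XZ} to
find the Hamiltonians. We write it as an identity that is \emph{linear in the
Hamiltonian operator}. It then holds for the whole pencil, and shows that the
flat coordinates of every member of the pencil are conserved densities.
Combining these densities with their fluxes gives the new flat coordinates.
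For one metric this last step is Pavlov's substitution \cite{Pa}, and it also
appears in the Legendre transformations of Frobenius manifolds \cite{Du,LQZ}.

The theorems are stated in Sec.\,\ref{sec-2} and proved in Sec.\,\ref{sec-3}.
Sec.\,\ref{sec-4} contains two examples, and Sec.\,\ref{sec-5} some closing
remarks.

\section{The main results}\label{sec-2}

As in \cite{XZ}, all functions are smooth and all constructions are local. Let
\[
J_1^{ij}=\eta^{ij}\p_x,\qquad
J_2^{ij}=g^{ij}(\bu)\,\p_x+\Gamma^{ij}_k(\bu)\,u^k_x
\]
be Hamiltonian operators, with $\eta$ constant and $\eta,g$ nondegenerate. We
assume that they are compatible, i.e., that all their linear combinations with
constant coefficients are Hamiltonian. Let \eqref{sys} be bihamiltonian:
\begin{equation}\label{bih}
V\bu_x=J_1\nabla h(\bu)=J_2\nabla f(\bu).
\end{equation}
Let $h_0$ and $f_0$ be the quadratic forms $\frac12(C^{-1})_{ij}w^iw^j$ written
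in flat coordinates of $J_1$ and $J_2$ respectively, so that
$J_1\nabla h_0=J_2\nabla f_0=\bu_x$.

The new dependent variables and their Jacobian matrix are
\begin{equation}\label{v}
\bv=q\,\bu-p\,\eta\nabla h,\qquad
Q=\Big(\frac{\p v^i}{\p u^j}\Big)=qI-pV.
\end{equation}
We assume that $Q$ is invertible and put $W=Q^{-1}$. Two contravariant metrics
are defined by their components in the coordinates $\bv$:
\[
\bar\eta^{ij}=\eta^{ij},\qquad \bar g^{ij}(\bv)=g^{ij}(\bu(\bv)).
\]
The following are Theorems 2.1--2.3 of \cite{XZ}.

\begin{theorem}\label{th-1}
Both $\bar\eta$ and $\bar g$ are flat, and their Hamiltonian operators
\[
\bar J_1^{ij}=\bar\eta^{ij}\p_y,\qquad
\bar J_2^{ij}=\bar g^{ij}\p_y-\bar g^{il}\,\bar\Gamma^j_{lk}\,v^k_y
\]
are compatible. Here $\bar\Gamma$ is the Levi-Civita connection of $\bar g$.
\end{theorem}

\begin{theorem}\label{th-2}
There are functions $\bar h(\bv)$, $\bar f(\bv)$ with
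\[
\nabla_\bv\bar h=\nabla_\bu(ah-bh_0),\qquad
\nabla_\bv\bar f=\nabla_\bu(af-bf_0),
\]
and the transformation \eqref{rec} takes \eqref{sys} to
\[
\bv_s=(aV-bI)W\bv_y=\bar J_1\nabla_\bv\bar h=\bar J_2\nabla_\bv\bar f .
\]
\end{theorem}

\begin{theorem}\label{th-3}
Let $\bu_{t_1}=A(\bu)\bu_x=J_1\nabla h_1(\bu)=J_2\nabla f_1(\bu)$ be a flow
commuting with \eqref{sys}. There are functions $\bar h_1(\bv)$,
$\bar f_1(\bv)$ with
\[
\nabla_\bv\bar h_1=\Delta\,\nabla_\bu h_1,\qquad
\nabla_\bv\bar f_1=\Delta\,\nabla_\bu f_1,
\]
and the transformation \eqref{rec} takes this flow to
\[
\bv_{t_1}=\Delta\,AW\bv_y=\bar J_1\nabla_\bv\bar h_1=\bar J_2\nabla_\bv\bar f_1 .
\]
\end{theorem}

\section{Proof of the main results}\label{sec-3}

All three theorems rest on one lemma.

\begin{lemma}\label{lem}
Let $J$ be a linear combination of $J_1,J_2$ whose leading coefficient $\gamma$
is nondegenerate. Suppose that a function $F(\bu)$ satisfies
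\[
J\nabla_\bu F=M\bu_x,\qquad MV=VM .
\]
Then locally there is a function $\bar F(\bv)$ with
$\nabla_\bv\bar F=\nabla_\bu F$.
\end{lemma}

\begin{proof}
Consider the one-form $\omega$ and the matrix $\Omega$ of its differential:
\[
\omega_j=\frac{\p F}{\p u^i}\,V^i_j,\qquad
\Omega_{kj}=\frac{\p\omega_j}{\p u^k}-\frac{\p\omega_k}{\p u^j}.
\]
We claim that for any function $F$ and any linear combination $J$ of $J_1,J_2$,
the matrix $M$ defined by $J\nabla F=M\bu_x$ satisfies
\begin{equation}\label{key}
MV-VM=\gamma\,\Omega .
\end{equation}
Both sides are linear in $J$, so it suffices to take $J=J_1$ or $J=J_2$. Both
sides are tensors of type $(1,1)$, so we may compute in flat coordinates of
that operator. There $J=\gamma\p_x$ with $\gamma$ constant, and by \eqref{bih}
\[
M=\gamma F'',\qquad V=\gamma H'',
\]
where $H$ is $h$ or $f$ and the double prime denotes the Hessian. The third
derivatives of $H$ cancel in $\Omega$, leaving
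$\Omega=F''\gamma H''-H''\gamma F''$. Multiplying on the left by $\gamma$ gives
\eqref{key}.

Under the hypotheses of the lemma, \eqref{key} gives $\Omega=0$. Thus locally
$\omega=dG$, which says that $F_t=G_x$ is a conservation law of \eqref{sys}.
Put $\bar F=qF-pG$. By \eqref{v},
\[
d\bar F=\frac{\p F}{\p u^i}\,(q\delta^i_j-pV^i_j)\,du^j
=\frac{\p F}{\p u^i}\,dv^i .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-1}]
For an operator $J$ of the form \eqref{op}, let $J^y$ be the same matrix of
operators with $x$ renamed $y$:
\[
(J^y)^{ij}=\gamma^{ij}(\bu)\,\p_y+\beta^{ij}_k(\bu)\,u^k_y,\qquad
\bu=\bu(\bv),\quad \bu_y=W\bv_y .
\]
We regard $J^y$ as an operator of the form \eqref{op} for the dependent
variables $\bv$; it is \emph{not} conjugated by $Q$. The map $J\mapsto J^y$ is
linear, $J_1^y=\bar J_1$, and the leading coefficient of $J_2^y$ is $\bar g$.

Fix a point and a constant $\lambda$ such that $\det(g-\lambda\eta)\ne0$ at
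that point. The operator $J=J_2-\lambda J_1$ is Hamiltonian, so it has flat
coordinates $\bw$ nearby:
\begin{equation}\label{flat}
PJP^T=C\p_x,\qquad P=\Big(\frac{\p w^i}{\p u^j}\Big).
\end{equation}
Applying \eqref{flat} to the $i$-th constant basis vector gives
$J\nabla_\bu w^i=0$. Lemma \ref{lem}, with $F=w^i$ and $M=0$, therefore
provides functions $\bar w^i(\bv)$ such that
\[
\Big(\frac{\p\bar w^i}{\p v^j}\Big)=P .
\]
As $P$ is invertible, they are coordinates. In these coordinates $J^y$ becomes
$PJ^yP^T$, which equals $C\p_y$ by \eqref{flat} with $x$ renamed $y$. Hence
$J^y=J_2^y-\lambda\bar J_1$ is Hamiltonian near the chosen point.

For $\lambda=0$ this shows, by (b), that $\bar g$ is flat and that
$J_2^y=\bar J_2$. The metric $\bar\eta$ is constant, hence flat. Finally, the
Jacobi identity for $\bar J_2-\lambda\bar J_1$ is a system of differential
equations on its coefficients that is polynomial in $\lambda$. At each point we
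have proved it for all but at most $n$ values of $\lambda$, so it holds for all
$\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-3}]
The coefficient of $\bu_{xx}$ in $(V\bu_x)_{t_1}-(A\bu_x)_t$ is $VA-AV$, so $A$
commutes with $V$, and hence with $Q$. By \eqref{rec} we have
$\Delta\p_y=q\p_x-p\p_t$, so $\Delta\bu_y=Q\bu_x$ on solutions of \eqref{sys}.
Therefore
\[
\bv_{t_1}=QA\bu_x=AQ\bu_x=\Delta A\bu_y=\Delta AW\bv_y .
\]
Lemma \ref{lem}, applied with $M=\Delta A$ to the pairs $(J_1,\Delta h_1)$ and
$(J_2,\Delta f_1)$, provides $\bar h_1$ and $\bar f_1$. Renaming $x$ as $y$ in
$J_2\nabla_\bu f_1=A\bu_x$, we get
\[
\bar J_2\nabla_\bv\bar f_1=\Delta\,J_2^y\,\nabla_\bu f_1=\Delta A\bu_y .
\]
In the same way, $J_1\nabla_\bu h_1=A\bu_x$ gives
$\bar J_1\nabla_\bv\bar h_1=\Delta A\bu_y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-2}]
By \eqref{rec}, $\p_s=(a\p_t-b\p_x)/\Delta$. This flow commutes with $\p_t$, so
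Theorem \ref{th-3} applies to it with
\[
A=\frac{aV-bI}{\Delta},\qquad h_1=\frac{ah-bh_0}{\Delta},\qquad
f_1=\frac{af-bf_0}{\Delta}.\qedhere
\]
\end{proof}

\section{Two examples}\label{sec-4}

In both examples $n=2$,
$\eta=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, and the
transformation is $y=t$, $s=-x$. Thus $q=0$, $p=-1$, and the new flat
coordinates $\bar w^i$ are the fluxes of the old ones.

\begin{example}\rm
The dispersionless Toda system $u^1_t=(e^{u^2})_x$, $u^2_t=u^1_x$, also treated
in \cite{XZ}, has $h=e^{u^2}+\frac12(u^1)^2$, $f=u^1$ and
\[
J_2=\begin{pmatrix}2e^{u^2}\p_x+(e^{u^2})_x&u^1\p_x\\
u^1\p_x+u^1_x&2\p_x\end{pmatrix}.
\]
Here $\bv=(e^{u^2},u^1)^T$, and renaming $x$ as $y$ gives
\[
\bar J_2=\begin{pmatrix}2v^1\p_y+v^1_y&v^2\p_y\\
v^2\p_y+v^2_y&2\p_y\end{pmatrix}.
\]
In the region $u^1-\lambda>2e^{u^2/2}$, flat coordinates of $J_2-\lambda J_1$
are defined by $u^1-\lambda=e^{w^1}+e^{w^2}$, $u^2=w^1+w^2$. They satisfy
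$w^1_t=(e^{w^2})_x$, $w^2_t=(e^{w^1})_x$. So $\bar w^1=e^{w^2}$ and
$\bar w^2=e^{w^1}$, the roots of $z^2-(v^2-\lambda)z+v^1$, are flat coordinates
of $\bar J_2-\lambda\bar J_1$.
\end{example}

\begin{example}\rm
The system $u^1_t=2u^1u^1_x$, $u^2_t=2(u^1u^2)_x$, with $u^1>0$, is
bihamiltonian with
\[
J_2=g\,\p_x+\tfrac12g_x,\quad
g=\begin{pmatrix}0&u^1\\u^1&u^2\end{pmatrix},\quad
h=(u^1)^2u^2,\quad f=\tfrac43u^1u^2 .
\]
Since $\det(g-\lambda\eta)=-(u^1-\lambda)^2$, the structure is not semisimple.
We have $\bv=((u^1)^2,\,2u^1u^2)^T$, and the transformed system $\bv_s=-\bu_y$
is bihamiltonian with
\[
\bar J_2=\bar g\,\p_y+\tfrac12\bar g_y,\quad
\bar g=\begin{pmatrix}0&\sqrt{v^1}\\ \sqrt{v^1}&\frac{v^2}{2\sqrt{v^1}}\end{pmatrix},
\quad \bar h=-v^2\sqrt{v^1},\quad \bar f=-2v^2 .
\]
For $\lambda<u^1$ put $\mu=\sqrt{u^1-\lambda}$. Then $w^1=2\mu$, $w^2=u^2/\mu$
are flat coordinates of $J_2-\lambda J_1$. Their fluxes
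\[
\bar w^1=\tfrac43(u^1+2\lambda)\mu,\qquad \bar w^2=2u^1u^2/\mu
\]
are flat coordinates of $\bar J_2-\lambda\bar J_1$.
\end{example}

\section{Conclusion}\label{sec-5}

A linear reciprocal transformation leaves the Hamiltonian operators unchanged
apart from the name of the independent variable. It replaces each conserved
density $F$, with flux $G$, by $qF-pG$, whose gradient in the new variables is
the gradient of $F$ in the old ones. By \eqref{key}, this rule applies both to
the Hamiltonians and to the flat coordinates of the pencil.

Since \eqref{key} is linear in $J$, the argument applies without change to a
system with any number of mutually compatible nondegenerate Hamiltonian
structures of hydrodynamic type. It does not cover dispersive deformations;
for these, in the semisimple case, see \cite{LWZ}.

\end{document}
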